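\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\mb}{\mathbf{m}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Toric rings with class groups of a given rank]{Toric rings of compressed polytopes, posets and graphs with class groups of a given rank}
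\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the typical toric ring of a compressed (that is, $2$-level) polytope whose class group has a given rank $n$. We prove that its torus invariant prime divisors fall into at most $2^n+n-1$ non-zero classes, and that equality forces the ring to be the stable set ring of an explicit chordal graph. Consequently, as the dimension $d$ grows, almost all of these rings are such stable set rings, and we obtain an asymptotic formula for their number. The number of Hibi rings has order $d^{3n-1}$, and for edge rings the exponent is quadratic in $n$. We deduce that, in every fixed rank, Van den Bergh's conjecture on non-commutative crepant resolutions holds for almost all Gorenstein compressed polytopes. We also describe the pairwise intersections of the three families in all ranks.
\end{abstract}

\maketitle

\section{Introduction}

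\subsection{Background}

The \textit{rank} of a $d$-dimensional polytope is its number of facets minus $d+1$. For a normal lattice polytope, this is the rank of the class group of its toric ring. Several families of toric rings have been classified in rank at most $2$ or $3$. The aim of this paper is to describe what happens in an arbitrary fixed rank.

\subsection*{Hibi rings, stable set rings and edge rings}
Let ${\bf Order}_n$, ${\bf Stab}_n$ and ${\bf Edge}_n$ be the sets of equivalence classes of the following polytopes of rank $n$: order polytopes of posets, stable set polytopes of perfect graphs, and edge polytopes of connected graphs with the odd cycle condition. Higashitani and Matsushita \cite{HM} classified them for $n\le 2$. The three sets agree for $n=1$, and ${\bf Order}_2={\bf Stab}_2\cup{\bf Edge}_2$. For $n=3$ they found, with the help of a computer, that none of the sets contains another. This work was continued for $(0,1)$-polytopes of small rank in \cite{M1,M3}, and for matroid polytopes of rank at most $3$ in \cite{KM}.

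\subsection*{Compressed polytopes}
A lattice polytope is compressed if it has width one with respect to each facet \cite{Su}. Up to affine equivalence, these are the $2$-level polytopes of combinatorial optimization. They include order polytopes, stable set polytopes of perfect graphs, edge polytopes of bipartite graphs, Birkhoff polytopes and Hanner polytopes. Bounds for their number in a given dimension are obtained in \cite{FMP}. We write ${\bf Comp}_n$ for the set of equivalence classes of compressed polytopes of rank $n$.

\subsection*{Non-commutative crepant resolutions}
Let $R$ be a Gorenstein normal domain and let $X\ne0$ be a reflexive $R$-module. The algebra $\End_R(X)$ is a \textit{non-commutative crepant resolution} (\textit{NCCR}) if it is maximal Cohen--Macaulay over $R$ and has finite global dimension. It is \textit{splitting} if $X$ is a direct sum of modules of rank one. Van den Bergh conjectured that every Gorenstein normal toric ring has an NCCR \cite[Conjecture 3.7]{V}. This is one of the reasons for studying toric rings through their class groups. The conjecture is known, for instance, in rank one (see \cite{T}), for Hibi rings of rank two \cite{N}, and for the rings treated in \cite{HaN,HN,M2,SV}.

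\subsection{Results}

The \textit{weights} of a normal polytope $P$ are the classes in $\Cl(\kk[P])$ of the prime divisors given by its facets. Throughout, we put
$$\nu_n=2^n+n-1.$$
Consider the chordal graphs with maximal cliques $K,Q_1,\ldots,Q_n$ in which the $Q_i$ meet one another only inside $K$. Let ${\bf Star}_n\subset{\bf Stab}_n$ come from those in which every possible intersection pattern occurs; see Definition~\ref{def:star}. Our main result is the following.

\begin{thm}[See Theorem~\ref{thm:bound}]\label{main1}
Let $P$ be a compressed polytope of rank $n\ge2$. Then $P$ has at most $\nu_n$ distinct non-zero weights, and equality holds if and only if $P\in{\bf Star}_n$.
\end{thm}

For stable set polytopes, this amounts to the bound on the size of a Helly family of sets in \cite{BD}. Theorem~\ref{main1} says that no other compressed polytope does as well. It may be compared with Heller's quadratic bound for unimodular systems \cite{He}.

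The theorem leads to an asymptotic classification. For a set ${\bf X}$ of classes of polytopes, let ${\bf X}(d)$ be the subset of those of dimension $d$. In all estimates $n$ is fixed and $d\to\infty$.

\begin{thm}[See Subsection~\ref{sec:all}]\label{main2}
Let $n\ge3$.
\begin{itemize}
\item[(1)] Each of ${\bf Comp}_n(d)$, ${\bf Stab}_n(d)$ and ${\bf Star}_n(d)$ has cardinality
$$\frac{d^{\nu_n}}{n!\,\nu_n!}+O(d^{\nu_n-1}).$$
\item[(2)] $|{\bf Order}_n(d)|=\Theta(d^{3n-1})$.
\item[(3)] $|{\bf Edge}_n(d)|$ is $\Omega(d^{\lfloor n^2/4\rfloor+n})$ and $O(d^{n^2})$.
\end{itemize}
In particular, all but a fraction $O(1/d)$ of ${\bf Comp}_n(d)\cup{\bf Edge}_n(d)$ belongs to ${\bf Star}_n$.
\end{thm}

So the exponents for Hibi rings, edge rings and stable set rings are linear, quadratic and exponential in $n$, respectively. Note that $3n-1=\nu_n$ for $n=1,2$, while $3n-1<\nu_n$ and $n^2<\nu_n$ for $n\ge3$. Hibi rings thus account for everything in the ranks classified in \cite{HM}, but are negligible in every higher rank.

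\begin{thm}[See Subsection~\ref{sec:Gor}]\label{main3}
Let $n\ge3$. Among the members of ${\bf Comp}_n(d)\cup{\bf Edge}_n(d)$ with Gorenstein toric ring, all but a fraction $O(1/d)$ have a splitting NCCR. The same holds for ${\bf Comp}_n(d)$ and for ${\bf Stab}_n(d)$.
\end{thm}

The resolutions used here are those of Hanihara and Nakajima \cite{HaN}. What is new is that they cover almost every ring in question. We do not prove Van den Bergh's conjecture for all compressed polytopes, and Theorem~\ref{main3} gives no information on Hibi rings or edge rings taken alone.

Finally, we determine the rings shared by two of the three families (Theorem~\ref{thm:intersect}). For every $n\ge3$, each family has a member lying in neither of the other two (Corollary~\ref{cor:noinclusion}).

\subsection{Organization}

Section~\ref{sec:pre} sets up the dictionary between polytopes and weights. Section~\ref{sec:comp} contains the proof of Theorem~\ref{main1}. In Section~\ref{sec:HE} we bound the numbers of weights of Hibi rings and edge rings. Theorems~\ref{main2} and \ref{main3} are proved in Section~\ref{sec:count}, and the three families are compared in Section~\ref{sec:relation}.

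\section{Preliminaries}\label{sec:pre}

We write $[n]=\{1,\ldots,n\}$. Unit vectors are denoted by $\eb_i$, and $\eb_S=\sum_{i\in S}\eb_i$. The field $\kk$ is arbitrary, except that in statements on NCCRs it is algebraically closed of characteristic zero.

\subsection{Toric rings and their weights}
Our reference is \cite{BG}. All polytopes below are lattice polytopes of positive dimension whose only lattice points are their vertices. We identify a vertex $v$ of $P$ with $(v,1)$. Let $M$ be the group and $C$ the real cone generated by the vertices. The last coordinate gives a homomorphism $\deg:M\to\ZZ$.

The toric ring $\kk[P]$ is the algebra of the monoid generated by the vertices, and $P$ is \textit{normal} if this monoid is $C\cap M$. Two polytopes are \textit{equivalent} if they are affinely isomorphic. This happens exactly when their toric rings are isomorphic \cite[Theorem 5.22]{BG}.

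Let $P$ be normal, and let $\calF$ be its set of facets. For $F\in\calF$, let $\ell_F:M\to\ZZ$ be the surjective linear form that vanishes on $F$ and is non-negative on $C$. There is an exact sequence
\begin{equation}\label{eq:exact}
0\longrightarrow M\xrightarrow{\;(\ell_F)\;}\ZZ^{\calF}\longrightarrow\Cl(\kk[P])\longrightarrow0.
\end{equation}
The image $\beta_F$ of $\eb_F$ is the \textit{weight} of $F$. The \textit{multiplicity} of a weight is the number of facets that have it. We write $\calW(P)$ for the set of non-zero weights, each taken once.

We regard $M$ as the group of relations $\sum x_F\beta_F=0$ in $\ZZ^{\calF}$, so that $C\cap M$ consists of the non-negative relations. Hence two normal polytopes are equivalent if and only if some isomorphism of their class groups matches their weights with multiplicities. Passing to a lattice pyramid adds one zero weight. The ring $\kk[P]$ is Gorenstein if and only if $\sum_F\beta_F=0$.

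A \textit{positive circuit} is a non-zero, non-negative real relation among the $\beta_F$ whose support is minimal. For example, a relation is a positive circuit if it expresses $-\beta_F\ne0$ as a positive combination of linearly independent weights. The next lemma is standard Gale duality.

\begin{lem}\label{lem:gale}
Let $P$ be normal.
\begin{itemize}
\item[(1)] The positive circuits are the positive multiples of the vertices of $P$.
\item[(2)] We have $\sum c_F\ell_F=0$ if and only if there is a linear function on $\Cl(\kk[P])\otimes\RR$ sending each $\beta_F$ to $c_F$.
\item[(3)] Every open linear half-space of $\Cl(\kk[P])\otimes\RR$ contains $\beta_F$ for at least two facets $F$. In particular, the weights span this space positively.
\end{itemize}
\end{lem}
\begin{proof}
The cone $C$ is the intersection of a linear space with an orthant, so its extreme rays are given by the vectors of minimal support. This is (1). Statement (2) is dual to \eqref{eq:exact}. The forms $\ell_F$ generate distinct extreme rays of a pointed cone, so a non-trivial relation among them has at least two positive coefficients. Thus (3) follows from (2).
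\end{proof}

\begin{lem}\label{lem:finite}
Fix $n\ge1$. Consider the normal polytopes $P$ with $\Cl(\kk[P])\cong\ZZ^n$ such that $\ell_F(v)\le2$ for all facets $F$ and vertices $v$. Up to $\GL_n(\ZZ)$, only finitely many sets occur as $\calW(P)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:gale}~(1), every positive circuit is proportional to a vector with entries in $\{0,1,2\}$. By Steinitz's theorem, some $\calW_0\subset\calW(P)$ with at most $2n$ elements spans $\RR^n$ positively. For $\beta\in\calW(P)$, write $-\beta$ as a positive combination of linearly independent elements of $\calW_0$. This gives a positive circuit, so the coefficients lie in $\{1/2,1,2\}$. Hence $|\calW(P)|\le4^{2n}$.

The space $L\subset\RR^{\calW(P)}$ of relations contains a strictly positive vector, so it is spanned by positive circuits. There are therefore finitely many possibilities for $L$. Since the class group is torsionfree, it equals $\ZZ^{\calW(P)}/(L\cap\ZZ^{\calW(P)})$.
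\end{proof}

We call $P$ \textit{compressed} if $\ell_F(v)\in\{0,1\}$ for all facets $F$ and vertices $v$. Such polytopes are normal \cite{Su}. By Lemma~\ref{lem:gale}~(1):
\begin{equation}\label{eq:equal}
\text{if $P$ is compressed, the non-zero entries of a positive circuit are equal.}
\end{equation}

\subsection{Order polytopes}
Let $\Pi$ be a finite poset, and let $\widehat\Pi$ be obtained by adjoining a least element $\hat0$ and a greatest element $\hat1$. The vertices of the order polytope $\calO_\Pi$ are the vectors $\eb_I$ for the poset ideals $I$, and its toric ring is the Hibi ring of $\Pi$. The facets correspond to the edges $p\prec q$ of the Hasse diagram of $\widehat\Pi$, with forms $x_p-x_q$, where $x_{\hat0}=\deg$ and $x_{\hat1}=0$ \cite{St}. Thus $\calO_\Pi$ is compressed. The relations among these forms are the circulations on the Hasse diagram, so the rank of $\calO_\Pi$ is the cycle rank of that diagram.

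\subsection{Stable set polytopes}
The vertices of $\Stab_G$ are the vectors $\eb_T$ for the stable sets $T$ of $G$. If $G$ is perfect, the facet forms are $x_v$ for the vertices $v$ and $\deg-\sum_{v\in Q}x_v$ for the maximal cliques $Q$ \cite{Ch}. Thus $\Stab_G$ is compressed. By \eqref{eq:exact}, its class group is generated by the weights $\beta_v$ and $\beta_Q$ with the defining relations (cf.\ \cite{HM,M2})
\begin{equation}\label{eq:stabweights}
\sum_Q\beta_Q=0,\qquad \beta_v=\sum_{Q\ni v}\beta_Q.
\end{equation}

\subsection{Edge polytopes}\label{sec:edgepre}
The vertices of $P_G$ are the vectors $\eb_u+\eb_w$ for the edges $uw$ of a simple graph $G$. Let $\delta_u$ be the coordinate form of a vertex $u$, and let $N(T)$ be the set of neighbours of a set $T$ of vertices. For a stable set $T$, let $B(T)$ be the bipartite graph on $T\cup N(T)$ formed by the edges that meet $T$.

Suppose that $G$ is connected and not bipartite, so that $\dim P_G=|V(G)|-1$. A vertex $u$ is \textit{regular} if no component of $G\setminus u$ is bipartite. A non-empty stable set $T$ is \textit{fundamental} if $B(T)$ is connected and no component of $G\setminus(T\cup N(T))$ is bipartite. By \cite[Theorem 1.7]{OH}, the facets correspond bijectively to the regular vertices and the fundamental sets. They are defined by the forms
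$$\delta_u\qquad\text{and}\qquad\sum_{w\in N(T)}\delta_w-\sum_{w\in T}\delta_w.$$
For bipartite $G$ the facets are also defined by forms of these two shapes. In either case $\ell_F(v)\le2$.

For connected $G$, the polytope $P_G$ is normal if and only if any two disjoint odd cycles are joined by an edge \cite{OH}. This is the \textit{odd cycle condition}. Under it, the class group is torsionfree \cite[Theorem 1.1]{HM}.

\section{Weights of compressed polytopes}\label{sec:comp}

In this section we prove Theorem~\ref{main1}. We first show that a weight is determined up to sign by its residue modulo $2$, and then bound the number of weights that occur with both signs.

\subsection{Weights modulo two}
The case $X=\emptyset$ of the following proposition is known; see \cite{M1}, where flags of faces are used in a similar way.

\begin{prop}\label{prop:saturated}
Let $P$ be compressed, and let $X$ be a set of at most two facets. Then $\Cl(\kk[P])/\langle\beta_F:F\in X\rangle$ is torsionfree.
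\end{prop}
\begin{proof}
This group is the cokernel of $(\ell_F)_{F\notin X}:M\to\ZZ^{\calF\setminus X}$. A matrix and its transpose have the same elementary divisors. So it suffices to prove that $M^*/L$ is torsionfree, where $M^*=\Hom(M,\ZZ)$ and $L$ is generated by the $\ell_F$ with $F\notin X$.

Choose a chain of faces $C=C_0\supset C_1\supset\cdots\supset C_k$, as long as possible, in which $C_i$ is a facet of $C_{i-1}$ and
$$C_i=C_{i-1}\cap\{\ell_{F_i}=0\}\quad\text{for some }F_i\notin X.$$
Put $M_i=M\cap\RR C_i$. The form $\ell_{F_i}$ is non-zero at some vertex in $C_{i-1}$, and it takes the value $1$ there. Hence it induces an isomorphism $M_{i-1}/M_i\cong\ZZ$.

A form in $M^*$ vanishing on $M_i$ therefore agrees on $M_{i-1}$ with an integer multiple of $\ell_{F_i}$. By descending induction, every form in $M^*$ vanishing on $M_k$ belongs to $L$. Since $M_k$ is a direct summand of $M$, we obtain
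$$M^*/L\cong M_k^*\big/\langle\ell_F|_{M_k}:F\notin X\rangle.$$

Every facet of $C_k$ is cut out by some $\ell_F$, and maximality forces $F\in X$. So the pointed cone $C_k$ has at most two facets, and $\dim C_k\le2$.
\begin{itemize}
\item If $\dim C_k=0$, then $M_k^*=0$.
\item If $\dim C_k=1$, then every $\ell_F$ with $F\notin X$ vanishes on $M_k$, since otherwise it would cut out the facet $\{0\}$.
\item If $\dim C_k=2$, then $C_k$ is spanned by two vertices, and no $\ell_F$ with $F\notin X$ vanishes at exactly one of them. Hence $\ell_F|_{M_k}$ is either $0$ or $\deg|_{M_k}$. The latter form is primitive.
\end{itemize}
In each case the quotient is torsionfree.
\end{proof}

\begin{cor}\label{cor:mod2}
Let $P$ be compressed of rank $n$. Then $\Cl(\kk[P])\cong\ZZ^n$, and every non-zero weight is primitive. If $\beta,\beta'\in\calW(P)$ are congruent modulo $2\ZZ^n$, then $\beta'=\pm\beta$.
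\end{cor}
\begin{proof}
The first two claims are the cases $|X|=0,1$. If $\beta$ and $\beta'$ are linearly independent, the case $|X|=2$ shows that they are part of a basis of $\ZZ^n$, so they are not congruent modulo $2$. If they are dependent, then $\beta'=\pm\beta$ by primitivity.
\end{proof}

\subsection{Opposite weights}
Choose one facet for each $\beta\in\calW(P)$, and let $[\beta]\in\ZZ^{\calF}$ be its unit vector. By \eqref{eq:equal}, if $\beta_1,\ldots,\beta_k$ support a positive circuit of a compressed polytope, then $[\beta_1]+\cdots+[\beta_k]$ is a vertex and so has degree $1$.

\begin{lem}\label{lem:opposite}
Let $P$ be compressed, and let $\pm\beta_1,\ldots,\pm\beta_k$ be $2k$ distinct elements of $\calW(P)$. Then $\beta_1,\ldots,\beta_k$ are linearly independent.
\end{lem}
\begin{proof}
Suppose not. We may assume that they form a minimal dependent set. Then $k\ge3$, because the weights are primitive. After changing signs, the relation among them is positive. Hence $\sum_i[\beta_i]$ and $\sum_i[-\beta_i]$ are vertices, and so is each $[\beta_i]+[-\beta_i]$. Taking degrees in
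$$\sum_i[\beta_i]+\sum_i[-\beta_i]=\sum_i\bigl([\beta_i]+[-\beta_i]\bigr)$$
gives $2=k$, a contradiction.
\end{proof}

\subsection{The extremal polytopes}
Consider the set of $\nu_n$ vectors
$$\calW_n=\{\eb_1,\ldots,\eb_n\}\cup\{-\eb_S:\emptyset\ne S\subset[n]\}\subset\ZZ^n.$$

\begin{defi}\label{def:star}
Let $n\ge2$. Take integers $\ab=(a_i)_{i\in[n]}$ and $\mb=(m_S)_{S\subset[n]}$ with $a_i\ge2$, $m_\emptyset\ge0$, and $m_S\ge1$ for $S\ne\emptyset$. The graph $\Gamma(\ab,\mb)$ is built from disjoint cliques $K,A_1,\ldots,A_n$ as follows.
\begin{itemize}
\item The clique $A_i$ has $a_i-1$ vertices. There are no edges between $A_i$ and $A_j$ for $i\ne j$.
\item The clique $K$ has $m_S$ vertices of \textit{type} $S$ for each $S\ne[n]$, and $m_{[n]}-1$ vertices of type $[n]$.
\item A vertex of type $S$ is adjacent to all of $A_i$ if $i\notin S$, and to none of $A_i$ if $i\in S$.
\end{itemize}
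Let ${\bf Star}_n$ be the set of equivalence classes of the polytopes $\Stab_{\Gamma(\ab,\mb)}$.
\end{defi}

\begin{lem}\label{lem:star}
The graph $\Gamma(\ab,\mb)$ is perfect. Its stable set ring has class group $\ZZ^n$, and the weights are $\eb_i$ with multiplicity $a_i$ and $-\eb_S$ with multiplicity $m_S$.
\end{lem}
\begin{proof}
Every vertex of $A_i$ has as its closed neighbourhood the clique $Q_i$ that consists of $A_i$ and the vertices of types $S\not\ni i$. The remaining vertices form the clique $K$. So the graph is chordal, and hence perfect. There is a vertex of type $\{i\}$ for each $i$, so $K$ is maximal, and the maximal cliques are $K,Q_1,\ldots,Q_n$.

By \eqref{eq:stabweights} we may take $\beta_{Q_i}=\eb_i$ and $\beta_K=-\eb_{[n]}$. Then a vertex of $A_i$ has weight $\eb_i$, and a vertex of type $S$ has weight $-\eb_{[n]}+\eb_{[n]\setminus S}=-\eb_S$.
\end{proof}

\begin{thm}\label{thm:bound}
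Let $P$ be compressed of rank $n\ge2$. Then $|\calW(P)|\le\nu_n$, with equality if and only if $P\in{\bf Star}_n$.
\end{thm}
\begin{proof}
Reduce $\calW(P)$ modulo $2$. By Corollary~\ref{cor:mod2}, the zero class does not occur, and each of the other $2^n-1$ classes contains at most one weight up to sign. By Lemma~\ref{lem:opposite}, at most $n$ classes contain two weights. This proves the inequality. Lemma~\ref{lem:star} gives equality for $P\in{\bf Star}_n$.

Now assume equality. Then every non-zero class occurs, and there are $n$ pairs of weights $\pm\beta_1,\ldots,\pm\beta_n$ with $\beta_1,\ldots,\beta_n$ a basis of $\RR^n$. For any $\beta=\sum c_i\beta_i$ in $\calW(P)$, the relation
$$\beta+\sum_{c_i>0}c_i(-\beta_i)+\sum_{c_i<0}|c_i|\beta_i=0$$
is a positive circuit. By \eqref{eq:equal}, all $c_i$ lie in $\{0,\pm1\}$. Since the weights generate the class group, the $\beta_i$ form a basis of it, and we write $\beta_i=\eb_i$. Some weight is congruent to $\eb_{[n]}$ modulo $2$. After changing the signs of the basis vectors, this weight is $\gamma=-\eb_{[n]}$.

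Let $\beta=\eb_S-\eb_T$ be a weight with $S\cap T=\emptyset$ and $S\ne\emptyset$. The vectors $\gamma$ and $\eb_i$ $(i\notin S)$ are linearly independent, so
$$\beta+\gamma+2\sum_{i\in T}\eb_i+\sum_{i\notin S\cup T}\eb_i=0$$
is a positive circuit. By \eqref{eq:equal}, $T=\emptyset$. In the identity
\begin{align*}
&\Bigl([\beta]+[\gamma]+\sum_{i\notin S}[\eb_i]\Bigr)+\sum_{i\in S}\bigl([\eb_i]+[-\eb_i]\bigr)\\
&\qquad=\Bigl([\beta]+\sum_{i\in S}[-\eb_i]\Bigr)+\Bigl([\gamma]+\sum_{i\in[n]}[\eb_i]\Bigr),
\end{align*}
every expression in parentheses is a vertex. Comparing degrees gives $1+|S|=2$.

Thus the only weights with a positive coordinate are the $\eb_i$. It follows that $\calW(P)\subset\calW_n$, and the two sets are equal because they have the same size. By Lemma~\ref{lem:gale}~(3), applied to the $i$th coordinate, the multiplicity of $\eb_i$ is at least $2$. So $P$ has the same weights and multiplicities as some $\Stab_{\Gamma(\ab,\mb)}$, and is equivalent to it.
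\end{proof}

\begin{rem}
Proposition~\ref{prop:saturated} fails for three facets. The weights $-\eb_{\{1,2\}}$, $-\eb_{\{1,3\}}$ and $-\eb_{\{2,3\}}$ in $\calW_3$ generate a subgroup of index $2$.
\end{rem}

\section{Weights of Hibi rings and edge rings}\label{sec:HE}

In this section we give smaller bounds for the other two families, together with examples having many weights.

\subsection{Hibi rings}

\begin{prop}\label{prop:hibi}
An order polytope of rank $n\ge1$ has at most $3n-1$ distinct non-zero weights.
\end{prop}
\begin{proof}
Orient the Hasse diagram $H$ of $\widehat\Pi$ upwards, and add an edge $e_0$ from $\hat1$ to $\hat0$. The resulting graph $H^+$ is strongly connected and has cycle rank $n+1$. Call two edges of $H^+$ equivalent if the coordinate functions they define on the space of circulations agree up to sign. There is a strictly positive circulation, so the sign is always $+$.

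The circulations of $H$ are those of $H^+$ that vanish on $e_0$. By Lemma~\ref{lem:gale}~(2), equivalent edges of $H$ have the same weight, and the edges equivalent to $e_0$ have weight $0$.

It remains to see that there are at most $3n$ equivalence classes. Contracting one of two equivalent edges does not change the space of circulations. Repeating this, we reach a connected bridgeless multigraph of cycle rank $n+1\ge2$ with one edge in each class. All its degrees are at least $3$. If it has $p$ vertices and $q$ edges, then $3p\le2q$ and $q=p+n$, so $q\le3n$.
\end{proof}

\begin{ex}\label{ex:hibi}
Take directed paths $p_0\to\cdots\to p_n$ and $q_0\to\cdots\to q_n$ with $p_0=q_0=\hat0$ and $p_n=q_n=\hat1$. Add the arrows $p_i\to q_i$ for $0<i<n$. Replace each of these $3n-1$ arrows by a directed path of any length at least $2$. The result is a Hasse diagram of cycle rank $n$.

Use the $n$ bounded faces of this plane graph as a basis of the circulations. Then the three kinds of paths have the weights $\eb_i$, $-\eb_i$ and $\eb_i-\eb_{i+1}$. Thus $3n-1$ distinct non-zero weights occur, with arbitrary multiplicities at least $2$.
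\end{ex}

\subsection{Edge rings}
Edge polytopes need not be compressed, so they require a separate argument. For counting purposes it is enough to control the set $\calR(P)\subset\calW(P)$ of non-zero weights of multiplicity at least $2$.

\begin{prop}\label{prop:edge}
Let $P\in{\bf Edge}_n$ with $n\ge2$. Then $\calR(P)$ is a union of $n$ linearly independent sets. In particular, if $\calR(P)$ spans a space of dimension $s$, then $|\calR(P)|\le ns\le n^2$.
\end{prop}
\begin{proof}
Among all graphs without isolated vertices whose edge polytope is affinely isomorphic to $P$, connected or not, choose one with the most vertices and call it $G$. We view linear forms on $C$ as functions on $E(G)$. They are the linear combinations of the $\delta_u$. We have:
\begin{itemize}
\item[$(*)$] If the indicator function of a non-empty set of edges at a vertex $u$ is a linear form, then it equals $\delta_u$.
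\end{itemize}
Indeed, otherwise we could split $u$ into two vertices, one for this set and one for the other edges at $u$. This would increase the number of vertices without changing the space of linear forms, and hence without changing the polytope.

\smallskip
\noindent\underline{Step 1: repeated weights come from twins.}
Let $F\ne F'$ be facets of weight $\beta\in\calR(P)$, and put $z=\eb_{F'}-\eb_F\in M$. Let $v$ be a vertex of $P$ with $h=\ell_F(v)>0$. Then $\ell_{F'}(v)=0$, since otherwise $v+hz$ would have smaller support than $v$. So $v+hz$ is the image of $v$ under the automorphism of $C\cap M$ exchanging $F$ and $F'$, and it is a vertex. Thus $\deg z=0$. Now $v+z\in C\cap M$ has degree $1$, so it is a vertex too. This forces $h=1$.

Hence $v\mapsto v+z$ is a bijection from the vertices off $F$ to the vertices off $F'$. There are at least two vertices off $F$: otherwise $P$ would be a pyramid over $F$ with apex $\eb_F$, giving $\beta=0$.

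So $z$ is a difference of two edges of $G$ in at least two ways. A difference of two disjoint edges determines those edges. Therefore $z=\eb_{u'}-\eb_u$ for some vertices $u,u'$ of $G$. The edges off $F$ contain $u$, and those off $F'$ contain $u'$. By $(*)$,
$$\ell_F=\delta_u,\qquad\ell_{F'}=\delta_{u'},\qquad N(u)=N(u'),\qquad|N(u)|\ge2.$$
Fix such a pair $u_\beta=u$, $u'_\beta=u'$ for each $\beta\in\calR(P)$.

\smallskip
\noindent\underline{Step 2: the sets $N(u_\beta)$ are distinct.}
Suppose that $N(u_\beta)=N(u_\gamma)$ with $\beta\ne\gamma$. Then $y=\eb_{u_\beta}-\eb_{u_\gamma}$ is a difference of two edges, so $y\in M$. If a facet $F$ has $\ell_F(y)>0$, then $\ell_F-\ell_F(y)\delta_{u_\beta}$ is non-negative on all edges. As $\ell_F$ spans an extreme ray of the dual cone, $\ell_F=\delta_{u_\beta}$. Likewise $\ell_F(y)<0$ only if $\ell_F=\delta_{u_\gamma}$. The relation given by $y$ thus reads $\beta-\gamma=0$, a contradiction.

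\smallskip
\noindent\underline{Step 3: stable sets give independent weights.}
Let $I\subset\calR(P)$ be such that the vertices $u_\beta$ $(\beta\in I)$ are pairwise non-adjacent. Fix $\beta\in I$, and put $T=\{w:N(w)\subset N(u_\beta)\}$. This set is disjoint from $N(u_\beta)$. The form $\phi$ defined by
\begin{equation}\label{eq:relation}
\phi+\sum_{w\in T}\delta_w-\sum_{w\in N(u_\beta)}\delta_w=0
\end{equation}
is non-negative on all edges. Expand $\phi$, and each $\delta_w$ in \eqref{eq:relation} other than $\delta_{u_\beta}$, as a non-negative combination of facet forms. By Lemma~\ref{lem:gale}~(2), the resulting relation gives a linear function $\lambda_\beta$ on the weights.

For $\gamma\in I$, the facet form $\delta_{u_\gamma}$ cannot occur in the expansion of a form that vanishes on some edge at $u_\gamma$. Since $|N(u_\gamma)|\ge2$, this applies to every $\delta_w$ with $w\ne u_\gamma$. The form $\phi$ vanishes on the edges at $u_\beta$, so $\lambda_\beta(\beta)=1$.

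Suppose that $\gamma\in I$ and that there is a vertex $w\in N(u_\gamma)\setminus N(u_\beta)$. Then neither $u_\gamma$ nor $w$ lies in $T\cup N(u_\beta)$. So $\delta_{u_\gamma}$ does not appear in \eqref{eq:relation}, and $\phi$ vanishes on the edge $u_\gamma w$. Hence $\lambda_\beta(\gamma)=0$.

By Step 2, inclusion of neighbourhoods is a partial order on $I$. The matrix $(\lambda_\beta(\gamma))$ is unitriangular for this order, so $I$ is linearly independent.

\smallskip
\noindent\underline{Step 4: colouring.}
Let $H$ be the subgraph of $G$ induced on all the $u_\beta$ and $u'_\beta$. By Step 3, it suffices to cover each component $H'$ of $H$ by $n$ stable sets. This is clear if $H'$ is bipartite.

Otherwise every vertex of $H'$ is regular in $H'$, because it has a twin there. So the rank of $P_{H'}$ is the number of fundamental sets of $H'$. Now $P_{H'}$ is a face of $P$, and passing to a facet never increases the rank. Hence $H'$ has at most $n$ fundamental sets.

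These sets cover $H'$, by the greedy argument of \cite[Section 3]{HM}. Start from any $T=\{u\}$. As long as $T\cup N(T)\ne V(H')$, add to $T$ a vertex outside $T\cup N(T)$ that is adjacent to $N(T)$. Then $T$ stays stable and $B(T)$ stays connected, so we end with a fundamental set containing $u$.
\end{proof}

\begin{ex}\label{ex:edge}
Let $n\ge3$. Let $\Delta$ consist of the $n$ singletons of $[n]$ and the $\lfloor n^2/4\rfloor$ edges of a balanced complete bipartite graph on $[n]$. For each $\sigma\in\Delta$ take $\mu_\sigma\ge2$ vertices labelled $\sigma$, and join two vertices when their labels are disjoint. The resulting graph $G$ is connected, it contains a triangle, and all its vertices are regular.

Let $T_i$ be the set of vertices whose label contains $i$. Pairwise intersecting members of $\Delta$ have a common point, so $T_1,\ldots,T_n$ are the maximal stable sets. The non-neighbours of any vertex lie in at most two of the $T_i$, so they induce a bipartite graph. It follows that $G$ satisfies the odd cycle condition, and that every fundamental set is a maximal stable set. Conversely, $B(T_i)$ is connected and spanning, because a vertex labelled $\{i\}$ is adjacent to everything outside $T_i$. Hence $P_G\in{\bf Edge}_n$.

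The $n$ relations
$$2\ell_{T_i}+\sum_{u\in T_i}\delta_u-\sum_{u\notin T_i}\delta_u=0$$
give coordinates on $\Cl(\kk[P_G])\otimes\RR$. In these coordinates a vertex labelled $\sigma$ has weight $\eb_\sigma-\eb_{[n]\setminus\sigma}$. We obtain $\lfloor n^2/4\rfloor+n$ distinct non-zero weights, and the one for $\sigma$ has multiplicity $\mu_\sigma$. The remaining weights are $2\eb_1,\ldots,2\eb_n$.
\end{ex}

\section{Counting toric rings of a given rank}\label{sec:count}

Fix $n\ge3$. By Corollary~\ref{cor:mod2} and Subsection~\ref{sec:edgepre}, Lemma~\ref{lem:finite} applies to ${\bf Comp}_n\cup{\bf Edge}_n$. So, up to $\GL_n(\ZZ)$, there are finitely many pairs $(\calW,\calR)=(\calW(P),\calR(P))$, where $\calR(P)$ again denotes the set of non-zero weights of multiplicity at least $2$.

\begin{lem}\label{lem:count}
Fix such a pair, and let $s$ be the dimension of the span of $\calR$. It belongs to $O(d^{|\calR|})$ classes of dimension $d$, and to $O(d^{|\calR|-s})$ classes of dimension $d$ with Gorenstein toric ring. The latter number is also $O(d^{|\calW|-n})$.
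\end{lem}
\begin{proof}
A class is determined by the multiplicities of the weights, which add up to $d+1+n$. Those of $\calW\setminus\calR$ equal $1$, and that of the zero weight is determined by the others. This gives the first bound.

In the Gorenstein case, the equation $\sum_F\beta_F=0$ determines the multiplicities of any linearly independent subset of $\calW$ from those of the rest of $\calW$. Apply this to $s$ independent elements of $\calR$, or to $n$ independent elements of $\calW$.
\end{proof}

\subsection{All toric rings}\label{sec:all}

\begin{proof}[Proof of Theorem~\ref{main2}]
(1) An element of $\GL_n(\ZZ)$ that preserves $\calW_n$ permutes the opposite pairs $\pm\eb_i$. It therefore fixes $-\eb_{[n]}$, the only element of full support, and so it is a permutation matrix. By Lemma~\ref{lem:star}, ${\bf Star}_n(d)$ is in bijection with the orbits of the symmetric group $\mathfrak{S}_n$ on the pairs $(\ab,\mb)$ of Definition~\ref{def:star} such that
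\begin{equation}\label{eq:dimension}
\sum_ia_i+\sum_Sm_S=d+1+n.
\end{equation}
There are $\nu_n+1$ unknowns, so there are $d^{\nu_n}/\nu_n!+O(d^{\nu_n-1})$ solutions. A solution with non-trivial stabilizer has $a_i=a_j$ for some $i\ne j$, and there are $O(d^{\nu_n-1})$ of these. This proves the formula for ${\bf Star}_n(d)$.

By Theorem~\ref{thm:bound} and Lemma~\ref{lem:count}, the set ${\bf Comp}_n(d)\setminus{\bf Star}_n(d)$ has $O(d^{\nu_n-1})$ elements. Since ${\bf Star}_n\subset{\bf Stab}_n\subset{\bf Comp}_n$, we obtain (1).

(2), (3) The upper bounds follow from Lemma~\ref{lem:count} and Propositions~\ref{prop:hibi} and \ref{prop:edge}. For the lower bounds, take the polytopes of dimension at most $d$ in Examples~\ref{ex:hibi} and \ref{ex:edge}, and form iterated lattice pyramids to reach dimension $d$. This stays within the family: it adds a greatest element to the poset, or a pendant edge to the graph.

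The two examples have $k=3n-1$ and $k=\lfloor n^2/4\rfloor+n$ free parameters, which gives $\Omega(d^k)$ choices. The parameters are the multiplicities of the weights in $\calR(P)$, so each class arises from at most $k!$ choices.

The last assertion follows from (1), (3) and $n^2\le\nu_n-1$.
\end{proof}

\subsection{Gorenstein toric rings}\label{sec:Gor}
We use the following result. Its NCCR comes from Beilinson's line bundles on a product of projective spaces.

\begin{thm}[{\cite[Theorem 1.5]{HaN}}]\label{thm:HaN}
Let $a_1,\ldots,a_n\ge2$, and let $c_1,\ldots,c_r\in\ZZ_{\le0}^n$ satisfy $\sum_lc_l=-(a_1,\ldots,a_n)$. Consider the $\ZZ^n$-graded polynomial ring with $a_i$ variables of degree $\eb_i$ for each $i$, and one variable of degree $c_l$ for each $l$. Its degree zero part has a splitting NCCR.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main3}]
By Lemma~\ref{lem:star}, the stable set ring of $\Gamma(\ab,\mb)$ is Gorenstein if and only if $a_i=\sum_{S\ni i}m_S$ for all $i$. In that case it is one of the rings of Theorem~\ref{thm:HaN}, by \eqref{eq:exact}.

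These equations imply $a_i\ge2$, and they turn \eqref{eq:dimension} into
$$m_\emptyset+\sum_{S\ne\emptyset}(|S|+1)m_S=d+1+n.$$
A solution with non-trivial stabilizer has $m_{\{i\}}=m_{\{j\}}$ for some $i\ne j$. Hence the number of Gorenstein members of ${\bf Star}_n(d)$ is
$$\frac{d^{2^n-1}}{n!\,(2^n-1)!\,\prod_{S\subset[n]}(|S|+1)}+O(d^{2^n-2}).$$

Any other compressed polytope has $|\calW|-n\le2^n-2$ by Theorem~\ref{thm:bound}. An edge polytope has $|\calR|-s\le n(n-1)\le2^n-2$ by Proposition~\ref{prop:edge}. By Lemma~\ref{lem:count}, only $O(d^{2^n-2})$ Gorenstein members of ${\bf Comp}_n(d)\cup{\bf Edge}_n(d)$ lie outside ${\bf Star}_n$. This proves all three assertions.
\end{proof}

\section{The intersections of ${\bf Order}_n$, ${\bf Stab}_n$ and ${\bf Edge}_n$}\label{sec:relation}

We finish by extending the comparison in \cite[Section 5]{HM} to all ranks. A poset is \textit{X-free} if none of its elements lies both above two incomparable elements and below two incomparable elements. The ``if'' part of (2) below is essentially contained in \cite{MOS}, and that of (3) is due to Hibi and Li \cite{HL}.

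\begin{thm}\label{thm:intersect}
Let $\Pi$ be a poset and let $G$ be a perfect graph.
\begin{itemize}
\item[(1)] $\calO_\Pi$ is equivalent to an edge polytope if and only if $\Pi$ has no antichain of size $3$.
\item[(2)] $\Stab_G$ is equivalent to an edge polytope if and only if the complement of $G$ is bipartite.
\item[(3)] $\calO_\Pi$ is equivalent to the stable set polytope of a perfect graph if and only if $\Pi$ is X-free.
\end{itemize}
In {\em (1)} and {\em (2)}, the edge polytope can be taken to be that of a connected bipartite graph.
\end{thm}
\begin{proof}
First, no eight vertices of an edge polytope form a parallelepiped. Suppose that they do. Let $e$ be the edge of the graph corresponding to one corner, and let $z_1,z_2,z_3$ be the three directions from that corner. Each $z_i$ is a difference of two edges in more than one way, so $z_i=\eb_{u'_i}-\eb_{u_i}$ with $u_i\in e$ and $u'_i\notin e$. Two of the $u_i$ coincide, say $u_1=u_2$. Then the corner $\eb_e+z_1+z_2$ has a negative coordinate, which is absurd.

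An antichain or a stable set of size $3$ gives such a parallelepiped. If $G$ has no stable set of size $3$, its complement is perfect and triangle-free, and hence bipartite. This proves the ``only if'' parts of (1) and (2).

For the converse of (1), Dilworth's theorem partitions $\Pi$ into two chains $D_1,D_2$. Consider the bipartite graph on $\{0,\ldots,|D_1|\}\sqcup\{0,\ldots,|D_2|\}$ whose edges are the pairs $(|I\cap D_1|,|I\cap D_2|)$ for the poset ideals $I$. A maximal chain of ideals gives a spanning tree, so this graph is connected. Taking successive differences of the coordinates along each $D_i\cup\{\hat0,\hat1\}$ maps $\calO_\Pi$ isomorphically onto its edge polytope.

For the converse of (2), partition $V(G)$ into cliques $V_1,V_2$. To the complement of $G$ add adjacent vertices $o_1,o_2$, joining $o_1$ to all of $V_2$ and $o_2$ to all of $V_1$. The result is connected and bipartite. Forgetting the two new coordinates maps its edge polytope isomorphically onto $\Stab_G$.

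(3) If $\Pi$ is X-free, then $\calO_\Pi$ is equivalent to the chain polytope of $\Pi$ \cite[Theorem 2.1]{HL}. This is the stable set polytope of the comparability graph, which is perfect.

Conversely, a $d$-dimensional stable set polytope has a vertex lying on exactly $d$ facets, namely the origin. The facets of $\calO_\Pi$ through $\eb_I$ correspond to the edges of the Hasse diagrams of $I\cup\{\hat0\}$ and $(\Pi\setminus I)\cup\{\hat1\}$. There are exactly $|\Pi|$ of these only if both diagrams are trees. In that case no element of $I$ lies above two incomparable elements, and no element outside $I$ lies below two. So $\Pi$ is X-free.
\end{proof}

\begin{cor}\label{cor:noinclusion}
For every $n\ge3$, none of ${\bf Order}_n$, ${\bf Stab}_n$ and ${\bf Edge}_n$ is contained in the union of the other two.
\end{cor}
\begin{proof}
Add $n-2$ isolated points to the five-element poset that is not X-free. The resulting order polytope has rank $n$, and it lies in neither of the other families by Theorem~\ref{thm:intersect}~(1) and (3).

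A member of ${\bf Star}_n$ is not an order polytope, by Proposition~\ref{prop:hibi} and $\nu_n>3n-1$. It is not an edge polytope, because $\Gamma(\ab,\mb)$ has a stable set of size $n$.

Finally, a graph as in Example~\ref{ex:edge} contains two disjoint triangles joined by an edge. These seven edges are minimally linearly dependent, with coefficients of absolute values $1$ and $2$. In a bipartite graph, the minimal dependences come from cycles and have coefficients $\pm1$. So the edge polytope of this graph is not equivalent to that of a bipartite graph. By Theorem~\ref{thm:intersect}, it lies in neither ${\bf Order}_n$ nor ${\bf Stab}_n$.
\end{proof}

\begin{rem}
We have not determined the exact exponent in Theorem~\ref{main2}~(3). We also do not know whether ${\bf Star}_n$ has density one among all $(0,1)$-polytopes of rank $n$.
\end{rem}

\end{document}
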